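\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym,esint}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal Regularity for Elliptic Systems\\ with Critical Chirality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We prove in every dimension $m\ge2$ that very weak solutions of $\dv(S\,\nabla u)=0$ are Lipschitz when $S$ is orthogonal and $\nabla S\in L^{m,2}$. In particular, in the plane, $L^2$ solutions belong to $W^{1,\infty}_{loc}\cap W^{2,2}_{loc}$ as soon as $S$ has finite energy. Both the hypothesis and the conclusion are sharp. The method also gives the optimal result for critical Dirac equations in all dimensions.}

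\section{Introduction}

Rivi\`ere showed in \cite{Riv} that the antisymmetry of a potential $\Omega\in L^2$ is enough to make the planar system
\be\label{riv}
-\Delta u=\Omega\cdot\nabla u
\ee
subcritical. Its $W^{1,2}$ solutions lie in $W^{2,p}_{loc}$ for all $p<2$, although they need be neither Lipschitz nor in $W^{2,2}_{loc}$ \cite{ST}. Sharp \cite{Sh} reached these endpoints for systems which reduce to a $\bar\p$-problem for a unitary connection satisfying a condition on its Hodge decomposition.

Da Lio and Rivi\`ere \cite{DLR} found a compensation phenomenon of a different kind in the system
\be\label{main}
\dv(S\,\nabla u)=\sum_{j}\p_j(S\,\p_ju)=0\,,
\ee
where $S$ is a {\it chirality operator}, that is, a map into the orthogonal group $O(n)$ with $S^2=I$. Using a quaternionic gauge, they proved that for $S\in\dot W^{1,2}(\R^2)$ every solution $u\in L^2(\R^2,\R^n)$ belongs to $\bigcap_{p<2}W^{1,p}_{loc}$.

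Together with Wettstein \cite{DRW}, they later treated a related Dirac equation in dimensions $3$ and $4$. They also asked what happens to $L^{m/(m-1)}$ solutions of \eqref{main} in dimension $m$ when $S\in W^{2,m/2}$, and they recorded higher integrability as an open problem already for $m=3$.

In this work we determine the exact regularity of the solutions of \eqref{main} in every dimension. Let $U\subset\R^m$ be open, $m\ge2$, and let $m'=m/(m-1)$. If $u$ and $(\nabla S)u$ are locally integrable, then $S\,\nabla u:=\nabla(Su)-(\nabla S)u$ is a distribution, and \eqref{main} means
\be\label{veryweak}
\int Su\cdot\Delta\zeta+\sum_j(\p_jS)u\cdot\p_j\zeta=0\qquad\forall\,\zeta\in C_c^\infty(U,\R^n)\,.
\ee
Our main result requires nothing more of $u$.

\begin{Th}\label{th1}
Let $S:U\to O(n)$ satisfy $\nabla S\in L^{m,2}_{loc}(U)$. Let $u\in L^1_{loc}(U,\R^n)$, with $(\nabla S)u\in L^1_{loc}(U)$, be a solution of \eqref{main}. Then
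\[
u\in W^{1,\infty}_{loc}(U)\,,\qquad\nabla^2u\in L^{m,2}_{loc}(U)\,,
\]
and $|\nabla u|$ has a continuous representative. Moreover there are $\eps_0,C>0$, depending only on $m$ and $n$, such that if $\overline{B_1}\subset U$ and $\|\nabla S\|_{L^{m,2}(B_1)}\le\eps_0$, then
\be\label{epsreg}
\|\nabla u\|_{L^\infty(B_{1/2})}+\|\nabla^2u\|_{L^{m,2}(B_{1/2})}\le C\,\|u\|_{L^1(B_1)}\,.
\ee
\hfill$\Box$
\end{Th}

\begin{Rm}
Since $L^{2,2}=L^2$, the solutions considered in \cite{DLR} belong to $W^{1,\infty}_{loc}\cap W^{2,2}_{loc}$. A remark in the introduction of that paper suggested that even $W^{1,2}_{loc}$ should not be expected. Once some integrability has been gained, finite exponents for $\nabla u$ are accessible to perturbation arguments for $VMO$ coefficients \cite{IS}, but the exponent $\infty$ is not. Dropping the condition $S^2=I$, on the other hand, costs nothing, because $\left(\begin{smallmatrix}0&S^t\\S&0\end{smallmatrix}\right)$ is a chirality operator for every orthogonal $S$.\hfill$\Box$
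\end{Rm}

The Lipschitz bound does not really use derivatives of $S$. Write $S_{x,r}$ for the mean of $S$ on $B_r(x)$ and set
\[
\omega_S(x,r)^2:=\fint_{B_r(x)}|S-S_{x,r}|^2\,,\qquad\delta_S(x,R)^2:=\int_0^R\omega_S(x,r)^2\,\frac{dr}r\,.
\]

\begin{Th}\label{th2}
Let $S:U\to O(n)$ be measurable and assume that
\be\label{dini}
\lim_{R\to0}\ \sup_{x\in K}\ \delta_S(x,R)=0\quad\mbox{for every compact }K\subset U\,.
\ee
Then every solution $u\in W^{1,1}_{loc}(U,\R^n)$ of \eqref{main} is locally Lipschitz, and $|\nabla u|$ has a continuous representative.\hfill$\Box$
\end{Th}

\begin{Rm}
For general elliptic coefficients, gradient bounds are proved under a Dini condition on the first power of the mean oscillation \cite{DK}. They fail for the coefficients of \cite{JMS}, whose gradients are in $L^{m,q}$ for every $q>1$. We refer to \cite{La} for sharp $W^{1,p}$ estimates in these Lorentz classes. The square-Dini condition appears in the work of Maz'ya and McOwen \cite{MM} on scalar equations, where Lipschitz continuity at a point is derived from the stability of a dynamical system in the variable $\log(1/r)$. Our proof is guided by their point of view.\hfill$\Box$
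\end{Rm}

The mechanism is the following. When the radius of a ball is reduced by a fixed factor, the mean of $\nabla u$ changes by an amount of order $\omega_S$, and these amounts are not summable. However, for $Q\in O(n)$,
\be\label{alg}
(I-Q)+(I-Q)^t=(I-Q)^t(I-Q)\,.
\ee
This identity forces the change to be orthogonal to the mean at first order. The gradient may therefore turn indefinitely, while its length changes only by $\omega_S^2$ at each step. Very weak solutions are then reached by duality, and no gauge is needed.

The next result shows that Theorem~\ref{th1} is sharp, already for $n=2$.

\begin{Th}\label{th3}
Let $m\ge2$. For each of the following properties there are a chirality operator $S\in W^{1,1}(B_1,O(2))$ and a solution $u\in W^{1,1}(B_1,\R^2)$ of \eqref{main}, smooth away from $0$ and with $(\nabla S)u\in L^1(B_1)$, which have that property.
\begin{itemize}
\item[(a)] $S$ is continuous, $\nabla S\in L^{m,q}$ for every $q>2$, and $\nabla^2S\in L^{m/2}$ if $m\ge5$. The solution is in $L^{m'}$, but in no $L^p_{loc}$ with $p>m'$.
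\item[(b)] $S$ is continuous and $|\nabla S(x)|\le\mu(|x|)$, where $\mu:(0,1]\to(0,\infty)$ is any prescribed nonincreasing function with $\int_0^1\mu(r)^2\,r\,dr=\infty$, that is, $\mu(|\cdot|)\notin L^{m,2}$. The solution is in $\bigcap_{p<\infty}W^{1,p}$, but is not Lipschitz near $0$.
\item[(c)] $\nabla S\in L^{m,2}$. The solution is not differentiable at $0$, and $\nabla^2u\notin L^{m,q}_{loc}$ for every $q<2$.\hfill$\Box$
\end{itemize}
\end{Th}

Since $W^{1,m/2}\hookrightarrow L^{m,m/2}$ (see \cite{Pe}), Theorems~\ref{th1} and \ref{th3}(a) answer the question of \cite{DRW} completely.

\begin{Co}\label{co1}
For chirality operators $S\in W^{2,m/2}_{loc}$, the $L^{m'}_{loc}$ solutions of \eqref{main} are locally Lipschitz if $m\le4$, and may lie in no $L^p_{loc}$ with $p>m'$ if $m\ge5$. For $S\in W^{1,m}_{loc}$ the first conclusion holds if $m=2$ and the second if $m\ge3$.\hfill$\Box$
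\end{Co}

The space $L^{m,2}$ is also known to be the threshold for the continuity of solutions of \eqref{riv} in higher dimensions \cite{Ba}, and it plays a similar role for $m$-Laplace systems \cite{MS1,MS2,Sc}. Those results concern solutions which already have an integrable gradient, and they do not give Lipschitz bounds.

\medskip

We turn to Dirac equations. Let $A_1,\dots,A_m$ be real $N\times N$ matrices with $A_j^tA_l+A_l^tA_j=2\delta_{jl}I$, and let $\D=\sum_jA_j\p_j$.

\begin{Th}\label{th4}
Let $V\in L^{m,2}_{loc}(U,\R^{N\times N})$. Assume that for every constant $X\in\R^N$
\be\label{struct}
\sum_j\p_j\,(A_jX\cdot VX)=0\quad\mbox{and}\quad\sum_j\p_j\,(A_j^tX\cdot V^tX)=0
\ee
in the sense of distributions. Let $f\in L^1_{loc}(U,\R^N)$ satisfy $Vf\in L^1_{loc}$ and $\D f=Vf$. Then $f\in L^\infty_{loc}$, $\nabla f\in L^{m,2}_{loc}$, and $|f|$ has a continuous representative.\hfill$\Box$
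\end{Th}

Let $C\ell_m$ be the Clifford algebra with anticommuting generators $e_1,\dots,e_m$, $e_i^2=-1$, and label the coordinates $x_0,\dots,x_{m-1}$. The system studied in \cite{DRW} is equivalent to
\be\label{cliff}
\p_0\mathfrak g-\sum_{i=1}^{m-1}e_i\,\p_i\mathfrak g=-\beta\,e_m\,\mathfrak g\,,\qquad\beta=\beta_0+\sum_{i=1}^{m-1}\beta_i\,e_i\,,
\ee
where $\mathfrak g$ takes values in $C\ell_m$ and the real functions $\beta_i$ satisfy
\be\label{curl}
\p_i\beta_l=\p_l\beta_i\qquad\mbox{for }1\le i,l\le m-1\,.
\ee
It is proved there that for $m=3,4$ and $\beta\in L^{m,2}$, solutions in $L^{m'}$ belong to $L^q_{loc}$ for all $q<\infty$. The authors point out that their proof depends on the dimension, mention partial results for $m\le8$, and ask whether $\beta\in L^m$ suffices.

\begin{Co}\label{co2}
Let $m\ge2$ and let $\beta\in L^{m,2}_{loc}$ satisfy \eqref{curl}. Then every solution $\mathfrak g\in L^{m'}_{loc}$ of \eqref{cliff} is locally bounded. On the other hand, there is $\beta\in\bigcap_{q>2}L^{m,q}(B_1)$ satisfying \eqref{curl} for which \eqref{cliff} has a solution in $L^{m'}$ lying in no $L^p_{loc}$ with $p>m'$. In particular $\beta\in L^m$ does not suffice when $m\ge3$.\hfill$\Box$
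\end{Co}

For $m=2$, equation \eqref{cliff} is the Dirac equation of \cite{DLR}. Square integrable potentials are studied in this case in connection with conformal immersions \cite{OS}, and the continuity of $|\mathfrak g|$ is the counterpart of the continuity of the conformal factor \cite{MSv}.

\medskip

Throughout the paper $B_r=B_r(0)$, and matrices carry the Hilbert--Schmidt norm. A gradient is an $m$-tuple $X=(X_1,\dots,X_m)$ of vectors of $\R^n$, on which $n\times n$ matrices act componentwise. The Lorentz quasinorm $\|h\|_{L^{p,q}}$ is the norm of $t^{1/p}h^*(t)$ in $L^q(dt/t)$, where $h^*$ is the decreasing rearrangement of $|h|$ (see \cite{Gra}). We have $L^{m,2}\subset L^m$, and the $L^{m,2}$ norm of a fixed function over a set tends to $0$ with the measure of the set. We write $a\lesssim b$ for $a\le Cb$ with $C$ depending only on the dimensions, and $a\simeq b$ if also $b\lesssim a$. Finally we fix the conjugate exponents
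\[
s=\frac{2m}{m+1}\,,\quad s'=\frac{2m}{m-1}\,,\qquad\mbox{so that}\quad1<s<2<s'\quad\mbox{and}\quad\frac1s=\frac1{s'}+\frac1m\,.
\]

\section{Preliminaries}

\subsection{Lorentz spaces and mean oscillation}

\begin{Lm}\label{lorentz}
For $h\in L^{m,2}(B_R(x))$ we have
\be\label{hardy}
\int_0^Rr^2\Big(\fint_{B_r(x)}|h|^s\Big)^{2/s}\,\frac{dr}r\lesssim\|h\|^2_{L^{m,2}(B_R(x))}\,.
\ee
Consequently $\delta_S(x,R)\lesssim\|\nabla S\|_{L^{m,2}(B_R(x))}$, and $\nabla S\in L^{m,2}_{loc}$ implies \eqref{dini}.
\end{Lm}

\noindent{\bf Proof of Lemma \ref{lorentz}.} Extend $h$ by zero. We have $\fint_{B_r(x)}|h|^s\le\int_0^1h^*(\tau|B_r|)^s\,d\tau$. By Minkowski's inequality in $L^{2/s}(dr/r)$, the left side of \eqref{hardy} raised to the power $s/2$ is at most
\[
\int_0^1\Big(\int_0^\infty r^2\,h^*(\tau|B_r|)^2\,\frac{dr}r\Big)^{s/2}d\tau=C\,\|h\|^s_{L^{m,2}}\int_0^1\tau^{-s/m}\,d\tau\,.
\]
The last integral is finite because $s<m$. The remaining assertions follow from the Sobolev--Poincar\'e inequality $\omega_S(x,r)\lesssim r\,(\fint_{B_r(x)}|\nabla S|^s)^{1/s}$.\hfill$\Box$

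\medskip

Let $a(r)$ denote either $\omega_S(x,r)$ or $r\,(\fint_{B_r(x)}|h|^s)^{1/s}$. Then $a(r)\lesssim a(\tau)$ for $r\le\tau\le2r$. Hence, for $0<\theta\le1/2$,
\be\label{discrete}
\sum_{k\ge0}a(\theta^kr)^2\lesssim\int_0^{2r}a(\tau)^2\,\frac{d\tau}\tau\,.
\ee

\subsection{Extension and approximation of the coefficients}

For a map $S$ defined on the whole of $\R^m$ we set
\[
[S]:=\sup_{x\in\R^m,\ r>0}\omega_S(x,r)+\sup_{x\in\R^m}\delta_S(x,1)\,.
\]
Observe that $[S^t]=[S]$.

\begin{Lm}\label{extension}
Let $S:U\to O(n)$ satisfy \eqref{dini}, and let $x_0\in U$ and $\eps>0$. For all small $\ell>0$ the map $S_\ell(x)=S(x_0+\ell x)$ extends from $[-1,1]^m$ to a periodic map $\tilde S:\R^m\to O(n)$ with $[\tilde S]\le\eps$. If $S\in W^{1,m}_{loc}$, then $\tilde S\in W^{1,m}_{loc}$.
\end{Lm}

\noindent{\bf Proof of Lemma \ref{extension}.} Let $\Phi:\R^m\to[-1,1]^m$ be the folding map given by repeated reflection in the faces of the cube, and put $\tilde S=S_\ell\circ\Phi$. Even reflection preserves $W^{1,m}_{loc}$.

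If $r\le1$, the piecewise isometry $\Phi$ maps $B_r(x)$ into $B_r(\Phi(x))$ with multiplicity at most $2^m$. Thus $\omega_{\tilde S}(x,r)\lesssim\omega_{S_\ell}(\Phi(x),r)$. If $r>1$, the ball $B_r(x)$ is covered by $Cr^m$ reflected copies of the cube, so that $\omega_{\tilde S}(x,r)\lesssim\omega_{S_\ell}(0,\sqrt m)$. Using \eqref{discrete} we obtain
\[
[\tilde S]\lesssim\sup_{y\in[-1,1]^m}\delta_S(x_0+\ell y,2\sqrt m\,\ell)\,,
\]
which tends to $0$ with $\ell$.\hfill$\Box$

\medskip

The next lemma combines the projection of averages \cite{BN} with Lipschitz truncation \cite{AF}.

\begin{Lm}\label{approx}
Let $S:\R^m\to O(n)$ with $[S]$ sufficiently small. There are Lipschitz maps $S_k:\R^m\to O(n)$ with $[S_k]\lesssim[S]$ and $S_k\to S$ a.e. If $S$ is periodic and in $W^{1,m}_{loc}$, they can be chosen so that $|\nabla S_k|\lesssim k$ for large $k$ and
\be\label{trunc}
S_k=S\,,\ \ \nabla S_k=\nabla S\ \mbox{ a.e. outside a set }Z_k\,,\qquad k\,|Z_k\cap B_1|^{1/m}\to0\,.
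\ee
\end{Lm}

\noindent{\bf Proof of Lemma \ref{approx}.} Given a $1$-Lipschitz function $d\ge0$ on $\R^m$, set
\[
\Psi_z(x)=x+\tfrac12\,d(x)\,z\quad(z\in B_1)\,,\qquad\bar S(x)=\fint_{B_1}S(\Psi_z(x))\,dz\,.
\]
Each $\Psi_z$ is a bi-Lipschitz homeomorphism of $\R^m$ with constants $1/2$ and $3/2$. Therefore $\omega_{S\circ\Psi_z}(x,r)\lesssim\omega_S(\Psi_z(x),2r)$, and Minkowski's inequality gives $[\bar S]\lesssim[S]$.

Where $d=0$ we have $\bar S=S$. Elsewhere $\bar S(x)=S_{x,d(x)/2}$, and the distance of this matrix from $O(n)$ is at most $\omega_S(x,d(x)/2)\le[S]$. Let $\Pi$ be a smooth compactly supported map on matrices which agrees near $O(n)$ with the nearest point projection. For $[S]$ small, $\Pi\circ\bar S$ takes values in $O(n)$ and $[\Pi\circ\bar S]\lesssim[S]$. The choice $d\equiv1/k$, $S_k=\Pi\circ\bar S$ proves the first assertion.

For the second, let $\mathcal M$ be the centered maximal function of $|\nabla S|$. By periodicity and the maximal theorem, $\mathcal M\in L^m_{loc}$. The open sets $Z_k=\{\mathcal M>k\}$ thus decrease to a null set, and $k^m|Z_k\cap B_1|\to0$. For large $k$ we take $d=\dist(\cdot,\R^m\setminus Z_k)$.

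The map $\bar S$ is an average of maps which are uniformly bounded in $W^{1,m}_{loc}$, and $|\nabla\bar S(x)|\lesssim\fint_{B_1}|\nabla S|(\Psi_z(x))\,dz$ a.e. If $x\in Z_k$ and $y$ is a nearest point of $\R^m\setminus Z_k$, the right side is
\[
\fint_{B_{d(x)/2}(x)}|\nabla S|\lesssim\fint_{B_{2d(x)}(y)}|\nabla S|\le k\,.
\]
Outside $Z_k$ the maps $S_k=\Pi\circ\bar S$ and $S$ coincide. Their gradients therefore coincide a.e. there, and they are bounded by $\mathcal M\le k$.\hfill$\Box$

\subsection{Solvability in $L^2$}

The system \eqref{main} is not coercive. We solve it by the commutator method of \cite{IS}. Let $\mathcal G$ be the closed subspace of $L^2(\R^m,(\R^n)^m)$ formed by the gradients.

\begin{Lm}\label{solve}
Let $S:\R^m\to O(n)$ with $[S]$ sufficiently small. For every $H\in L^2(\R^m,(\R^n)^m)$ there is $\nabla v\in\mathcal G$ such that $\|\nabla v\|_{L^2}\le2\|H\|_{L^2}$ and
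\[
\int(S\,\nabla v-H)\cdot Y=0\qquad\forall\,Y\in\mathcal G\,.
\]
\end{Lm}

\noindent{\bf Proof of Lemma \ref{solve}.} The orthogonal projection $T=\nabla\Delta^{-1}\dv$ onto $\mathcal G$ is a matrix of products of two Riesz transforms, acting on the index of differentiation only. By the theorem of Coifman, Rochberg and Weiss \cite{CRW}, the commutator of a Riesz transform with a function $b$ has norm $\lesssim\|b\|_{BMO}$ on $L^2$. Hence $\|TS-ST\|\lesssim[S]$. For $X\in\mathcal G$ and $[S]$ small this gives
\[
\|T(SX)\|_{L^2}\ge\|SX\|_{L^2}-\tfrac12\|X\|_{L^2}=\tfrac12\|X\|_{L^2}\,.
\]
The adjoint operator $X\mapsto T(S^tX)$ on $\mathcal G$ satisfies the same bound. So $X\mapsto T(SX)$ is invertible on $\mathcal G$, and we solve $T(S\,\nabla v)=TH$.\hfill$\Box$

\section{Lipschitz regularity : Proof of Theorems \ref{th1} and \ref{th2}}

\subsection{The compensation estimate}

\begin{Prop}\label{comp}
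Let $S:B_{2r}(x)\to O(n)$ satisfy $\delta:=\delta_S(x,2r)\le1$. Let $u\in W^{1,\infty}(B_{2r}(x),\R^n)$ solve $\dv(S\,\nabla u)=g\in L^\infty$, and put $L=\|\nabla u\|_{L^\infty(B_{2r}(x))}$. If $x$ is a Lebesgue point of $\nabla u$, then
\be\label{compest}
\Big|\,|\nabla u(x)|^2-|(\nabla u)_{x,r}|^2\Big|\lesssim\delta\,L^2+r\,L\,\|g\|_{L^\infty}\,.
\ee
\end{Prop}

\noindent{\bf Proof of Proposition \ref{comp}.} Assume $x=0$. For $\theta\le1/2$ to be fixed below, set
\[
r_k=\theta^kr\,,\quad X^k=\fint_{B_{r_k}}\nabla u\,,\quad E_k^2=\fint_{B_{r_k}}|\nabla u-X^k|^2\,,\quad\omega_k=\omega_S(0,r_k)\,.
\]
By \eqref{discrete}, $\sum\omega_k^2\lesssim\delta^2$. Let $P_k$ be a point of $O(n)$ nearest to $S_{0,r_k}$. Its distance from $S_{0,r_k}$ is at most $\omega_k$. The map $Q_k=P_k^tS$ takes values in $O(n)$ and satisfies
\be\label{frozen}
\fint_{B_{r_k}}|I-Q_k|^2\le4\omega_k^2\,,\qquad\Delta u=\dv\big((I-Q_k)\nabla u\big)+P_k^tg\,.
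\ee

\noindent{\bf Step 1. Decay of the excess.} Let $h$ be harmonic in $B_{r_k}$ with $u-h\in W_0^{1,2}(B_{r_k})$. Testing \eqref{frozen} with $u-h$ gives
\[
\Big(\fint_{B_{r_k}}|\nabla u-\nabla h|^2\Big)^{1/2}\lesssim\omega_kL+r_k\|g\|_{L^\infty}\,.
\]
By Dirichlet's principle $\fint_{B_{r_k}}|\nabla h-X^k|^2\le E_k^2$. The oscillation of $\nabla h$ on $B_{r_{k+1}}$ is therefore $\lesssim\theta E_k$. We fix $\theta$, depending only on the dimensions, so that
\be\label{excess}
E_{k+1}\le\tfrac12E_k+C\,(\omega_kL+r_k\|g\|_{L^\infty})\,.
\ee
Since $E_0\lesssim L$ and $\delta\le1$, it follows that
\be\label{excesssum}
\Big(\sum_kE_k^2\Big)^{1/2}\lesssim L+r\|g\|_{L^\infty}\,.
\ee

\noindent{\bf Step 2. The increment of the mean.} Let $\psi_k$ be the radial function which vanishes outside $B_{r_k}$ and has gradient
\[
\nabla\psi_k(y)=\frac y{m|B_1|}\Big(\max(|y|,r_{k+1})^{-m}-\max(|y|,r_k)^{-m}\Big)\,.
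\]
Then $\psi_k\in C^{1,1}(\R^m)$ and
\be\label{psi}
\Delta\psi_k=\frac{\mathbf 1_{B_{r_{k+1}}}}{|B_{r_{k+1}}|}-\frac{\mathbf 1_{B_{r_k}}}{|B_{r_k}|}\,,\qquad|\nabla\psi_k|\lesssim r_k^{1-m}\,,\qquad|\nabla^2\psi_k|\lesssim r_k^{-m}\,.
\ee
Integration by parts gives
\[
X_j^{k+1}-X_j^k=\int\Delta\psi_k\ \p_ju=\sum_l\int\p_j\p_l\psi_k\ \p_lu\,.
\]
Testing \eqref{frozen} with $\p_j\psi_k$, we obtain $X^{k+1}-X^k=Y^k+J^k$, where
\[
Y_j^k=\sum_l\int\p_j\p_l\psi_k\ (I-Q_k)\,\p_lu\,,\qquad J_j^k=-\int\p_j\psi_k\ P_k^tg\,.
\]
In particular $|Y^k|\lesssim\omega_kL$ and $|J^k|\lesssim r_k\|g\|_{L^\infty}$.

\medskip

\noindent{\bf Step 3. The cancellation.} The Hessian of $\psi_k$ is symmetric. So only the symmetric part of $I-Q_k$ contributes to the next sum, and \eqref{alg} yields
\[
\sum_{j,l}\p_j\p_l\psi_k\ X_j^k\cdot(I-Q_k)X_l^k=\frac12\sum_{j,l}\p_j\p_l\psi_k\ (I-Q_k)X_j^k\cdot(I-Q_k)X_l^k\,.
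\]
We write $\p_lu=X_l^k+(\p_lu-X_l^k)$ in the definition of $Y^k$. This identity, \eqref{frozen} and the Cauchy--Schwarz inequality give
\[
|X^k\cdot Y^k|\lesssim L^2\omega_k^2+L\,\omega_kE_k\,.
\]
Next we use $|X^{k+1}-X^k|\lesssim E_k$ in the identity
\be\label{incr}
|X^{k+1}|^2-|X^k|^2=2X^k\cdot Y^k+(X^{k+1}-X^k)\cdot Y^k+(X^{k+1}+X^k)\cdot J^k\,.
\ee
We find
\[
\big|\,|X^{k+1}|^2-|X^k|^2\big|\lesssim L^2\omega_k^2+L\,\omega_kE_k+L\,r_k\|g\|_{L^\infty}\,.
\]
We sum over $k$ and use \eqref{excesssum}. Since $X^k\to\nabla u(0)$, this proves \eqref{compest}.\hfill$\Box$

\subsection{An a priori Lipschitz bound}

\begin{Prop}\label{apriori}
There is $\eps_1=\eps_1(m,n)>0$ with the following property. Let $B=B_R(x_0)$, and let $S:B\to O(n)$ satisfy $\delta_S(x,r)\le\eps_1$ whenever $B_r(x)\subset B$. If $u\in W^{1,\infty}(B,\R^n)$ solves $\dv(S\,\nabla u)=g\in L^\infty(B)$, then for a.e. $x\in B$
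\be\label{weighted}
\dist(x,\p B)^{m+1}\,|\nabla u(x)|\lesssim\|u\|_{L^1(B)}+R^{m+2}\|g\|_{L^\infty(B)}\,.
\ee
In particular
\be\label{lip}
\|\nabla u\|_{L^\infty(B_{R/2}(x_0))}\lesssim\Big(\fint_B|\nabla u|^2\Big)^{1/2}+R\,\|g\|_{L^\infty(B)}\,.
\ee
\end{Prop}

\noindent{\bf Proof of Proposition \ref{apriori}.} Let $M<\infty$ be the essential supremum of the left side of \eqref{weighted}. Take a Lebesgue point $x$ of $\nabla u$ and put $d=\dist(x,\p B)$. There is $r\in[d/8,d/4]$ with $\int_{\p B_r(x)}|u|\le8d^{-1}\|u\|_{L^1(B)}$. The divergence theorem then gives $|(\nabla u)_{x,r}|\lesssim d^{-m-1}\|u\|_{L^1(B)}$. On $B_{2r}(x)$ we have $|\nabla u|\lesssim d^{-m-1}M$. Multiplying \eqref{compest} by $d^{2m+2}$ and taking the supremum over $x$, we get
\[
M^2\lesssim\|u\|^2_{L^1(B)}+\eps_1M^2+M\,R^{m+2}\|g\|_{L^\infty(B)}\,.
\]
For $\eps_1$ small this implies \eqref{weighted}. To obtain \eqref{lip}, subtract from $u$ its mean and use Poincar\'e's inequality.\hfill$\Box$

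\subsection{The duality argument}

Duality was used for $W^{1,p}$ and $W^{1,1}$ solutions of scalar equations by Hager and Ross \cite{HR} and by Brezis \cite{Br}. Here it relies on the fact that the adjoint system again has orthogonal coefficients.

\medskip

\noindent{\bf Proof of Theorems \ref{th1} and \ref{th2}.} We refer to the two theorems as case 1 and case 2. By Lemma~\ref{lorentz}, condition \eqref{dini} holds in both.

\medskip

\noindent{\bf Step 1. Reduction.} In case 1 we have $\Delta(Su)=\dv((\nabla S)u)$. Locally, $Su$ is then the sum of a harmonic function and the convolution of an $L^1$ function with a kernel of size $|x|^{1-m}$. Hence $u\in L^{m',\infty}_{loc}(U)$.

We rescale around an arbitrary point of $U$ and apply Lemma~\ref{extension}. We may thus assume that $S$ is periodic on $\R^m$, that $[S]$ is as small as needed, and that $u$ solves \eqref{main} in $B_1$. In case 1 we have $S\in W^{1,m}_{loc}$, $u\in L^{m',\infty}(B_1)$ and $(\nabla S)u\in L^1(B_1)$. In case 2 we have $u\in W^{1,1}(B_1)$. We shall prove that $u$ is Lipschitz in $B_{1/8}$.

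Let $S_k$ be given by Lemma~\ref{approx}, with \eqref{trunc} in case 1. In that case
\be\label{badset}
k\int_{Z_k\cap B_1}|u|\lesssim k\,|Z_k\cap B_1|^{1/m}\,\|u\|_{L^{m',\infty}(B_1)}\longrightarrow0\,.
\ee

\noindent{\bf Step 2. The adjoint solutions.} Fix $G\in C_c^\infty(B_{1/8},(\R^n)^m)$. Let $\nabla\phi_k\in\mathcal G$ be given by Lemma~\ref{solve} for the coefficient $S_k^t$ and the datum $G$. We normalize $\phi_k$ to have mean zero on the annulus $\mathcal A=B_{3/4}\setminus\overline{B_{1/2}}$. Since $S_k$ is Lipschitz, the equation $\dv(S_k^t\nabla\phi_k)=\dv G$ can be written as
\[
\Delta\phi_k=S_k\dv G-\sum_jS_k(\p_jS_k^t)\,\p_j\phi_k\,.
\]
The usual bootstrap gives $\phi_k\in W^{2,p}_{loc}(\R^m)$ for all $p<\infty$. We can therefore apply \eqref{lip} on unit balls, and we obtain
\be\label{rough}
\|\phi_k\|_{W^{1,\infty}(B_1)}\le C_G\,,\qquad|\Delta\phi_k|\le C_G\,(1+|\nabla S_k|)\ \mbox{ in }B_1\,.
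\ee
Here and below $C_G$ may depend on $G$ but not on $k$.

\medskip

\noindent{\bf Claim 1.} $\|\phi_k\|_{W^{1,\infty}(\mathcal A)}\lesssim\|G\|_{L^1}$.

\noindent{\bf Proof of Claim 1.} Let $H\in C_c^\infty(\R^m\setminus\overline{B_{1/4}},(\R^n)^m)$, and let $\nabla v$ be given by Lemma~\ref{solve} for $S_k$ and $H$. As above $v$ is locally Lipschitz, and it solves the homogeneous system in $B_{1/4}$. By \eqref{lip},
\[
\Big|\int H\cdot\nabla\phi_k\Big|=\Big|\int S_k\nabla v\cdot\nabla\phi_k\Big|=\Big|\int G\cdot\nabla v\Big|\lesssim\|G\|_{L^1}\|H\|_{L^2}\,.
\]
Hence $\|\nabla\phi_k\|_{L^2(\R^m\setminus B_{1/4})}\lesssim\|G\|_{L^1}$. The balls $B_{1/4}(y)$ with $y\in\mathcal A$ do not meet $B_{1/4}$. Applying \eqref{lip} to $\phi_k$ on these balls, with $g=0$, we get the bound for $\nabla\phi_k$ on $\mathcal A$. The bound for $\phi_k$ follows because $\mathcal A$ is connected.

\medskip

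\noindent{\bf Step 3. Passage to the limit.} Fix $\eta\in C_c^\infty(B_{3/4})$ with $\eta=1$ on $B_{1/2}$, and put $\zeta_k=\eta\,\phi_k$.

\medskip

\noindent{\bf Claim 2.} $\int u\cdot\dv(S_k^t\nabla\zeta_k)\to0$.

\noindent{\bf Proof of Claim 2.} In case 2 the integral equals $\int(S-S_k)\nabla u\cdot\nabla\zeta_k$. It tends to $0$ by \eqref{rough} and dominated convergence.

In case 1, let $p>m$. Then $u\in L^{p'}(B_1)$ and $W^{2,p}\hookrightarrow C^1$, so \eqref{veryweak} holds for $\zeta=\zeta_k$ by density. The integral therefore equals
\[
\int_{Z_k\cap B_1}(S_k-S)u\cdot\Delta\zeta_k+\sum_j(\p_jS_k-\p_jS)u\cdot\p_j\zeta_k\,.
\]
By \eqref{rough} its modulus is at most $C_G\int_{Z_k\cap B_1}\big(k|u|+|(\nabla S)u|\big)$. This tends to $0$ by \eqref{badset} and because $|Z_k\cap B_1|\to0$. The claim is proved.

\medskip

Since $\eta=1$ on the support of $G$,
\[
\dv(S_k^t\nabla\zeta_k)=\dv G+\sum_j\p_j\eta\ S_k^t\p_j\phi_k+\sum_j\p_j\big(\p_j\eta\ S_k^t\phi_k\big)\,.
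\]
The two sums are supported in $\overline{\mathcal A}$. We integrate them against $u$ and use Claim 1. In case 2 we integrate the second sum by parts, and the result is $\lesssim\|G\|_{L^1}\|u\|_{W^{1,1}(B_1)}$. In case 1 we expand it, and the result is
\[
\lesssim\|G\|_{L^1}\big(\|u\|_{L^1(B_1)}+\|(\nabla S_k)u\|_{L^1(B_1)}\big)\,.
\]
By \eqref{badset}, the last norm is at most $\|(\nabla S)u\|_{L^1(B_1)}+o(1)$. In both cases Claim 2 now gives
\[
\Big|\int u\cdot\dv G\Big|\le C(u,S)\,\|G\|_{L^1}\,,
\]
with a constant independent of $G$. Thus $\nabla u\in L^\infty(B_{1/8})$.

\medskip

\noindent{\bf Step 4. Conclusion.} We return to $U$, where $u$ is now a locally Lipschitz weak solution. By Proposition~\ref{comp} and \eqref{dini}, the continuous functions $x\mapsto|(\nabla u)_{x,r}|^2$ converge to $|\nabla u|^2$ in $L^\infty_{loc}(U)$ as $r\to0$. So $|\nabla u|$ has a continuous representative, and Theorem~\ref{th2} is proved.

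In case 1, since $S\,\nabla u$ is locally bounded, we may test the equation with $S\zeta$ for $\zeta\in C_c^\infty(U,\R^n)$. This gives
\[
\Delta u=-\sum_jS^t(\p_jS)\,\p_ju\in L^{m,2}_{loc}(U)\,.
\]
The Calder\'on--Zygmund estimates hold in $L^{m,2}$ by interpolation, hence $\nabla^2u\in L^{m,2}_{loc}$. Finally, if $\eps_0$ is small, Lemma~\ref{lorentz} and \eqref{weighted} give $\|\nabla u\|_{L^\infty(B_{3/4})}\lesssim\|u\|_{L^1(B_1)}$. The interior Calder\'on--Zygmund estimate then yields \eqref{epsreg}.\hfill$\Box$

\section{Dirac equations : Proof of Theorem \ref{th4}}

Put $\D'=\sum_jA_j^t\p_j$. The matrix $\sum_j\xi_jA_j$ is orthogonal when $|\xi|=1$, so $\D'\D=\D\D'=\Delta$. The operators $\mathcal K=\D'\Delta^{-1}$ and $\mathcal K'=\D\Delta^{-1}$ are convolutions with odd kernels of size $|x|^{1-m}$. They map $L^s(\R^m)$ into $L^{s'}(\R^m)$, and
\be\label{adj}
\int\mathcal KF_1\cdot F_2=-\int F_1\cdot\mathcal K'F_2\qquad\forall\,F_1,F_2\in L^s\,.
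\ee
After a translation and a dilation we may assume that $\overline{B_1}\subset U$ and $\|V\|_{L^{m,2}(B_1)}\le\eps$, with $\eps\le1$ small. For $0<\lambda\le\infty$, let $V_\lambda=V$ on $B_1\cap\{|V|\le\lambda\}$ and $V_\lambda=0$ elsewhere. This truncation destroys \eqref{struct}, but the defect turns out to be summable over the scales, uniformly in $\lambda$.

\medskip

\noindent{\bf Step 1. The compensation estimate.} Let $B_{2r}(x)\subset B_1$, and let $h$ be a bounded solution of $\D h=V_\lambda h+g$ in $B_{2r}(x)$, with $|h|\le L$ and $g\in L^\infty$. We claim that if $x$ is a Lebesgue point of $h$, then
\be\label{compdirac}
\big|\,|h(x)|^2-|h_{x,r}|^2\big|\lesssim\eps L^2+r\,L\,\|g\|_{L^\infty}\,.
\ee
We follow the proof of Proposition~\ref{comp}, with all balls centered at $x$ and
\[
X^k=\fint_{B_{r_k}}h\,,\quad E_k=\Big(\fint_{B_{r_k}}|h-X^k|^{s'}\Big)^{1/s'},\quad\omega_k=r_k\Big(\fint_{B_{r_k}}|V|^s\Big)^{1/s}.
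\]
By \eqref{hardy} and \eqref{discrete}, $\sum\omega_k^2\lesssim\eps^2$. The function $h_1=\mathcal K(\mathbf 1_{B_{r_k}}(V_\lambda h+g))$ satisfies
\[
\Big(\fint_{B_{r_k}}|h_1|^{s'}\Big)^{1/s'}\lesssim\omega_kL+r_k\|g\|_{L^\infty}\,,
\]
and $h-h_1$ is harmonic in $B_{r_k}$. For a suitable $\theta$ this gives \eqref{excess}, and hence \eqref{excesssum}. Testing $\Delta h=\D'(V_\lambda h+g)$ with $\psi_k$, we obtain $X^{k+1}-X^k=Y^k+J^k$ with
\[
Y^k=-\sum_j\int\p_j\psi_k\ A_j^tV_\lambda h\,,\qquad|Y^k|\lesssim\omega_kL\,,\qquad|J^k|\lesssim r_k\|g\|_{L^\infty}\,.
\]
By H\"older's inequality,
\[
|X^k\cdot Y^k|\lesssim L\,\omega_kE_k+|T_k|\,,\qquad T_k:=\sum_j\int\p_j\psi_k\ A_jX^k\cdot V_\lambda X^k\,.
\]
If $\lambda=\infty$, then $T_k=0$ by \eqref{struct}. If $\lambda<\infty$, we estimate $T_k$ in two ways. From $|V_\lambda|\le\lambda$ and \eqref{psi} we get $|T_k|\lesssim L^2\lambda r_k$. By \eqref{struct} we may also replace $V_\lambda$ by $V_\lambda-V$ in $T_k$, which gives
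\[
|T_k|\lesssim L^2\,r_k^{1-m}\int_{B_1\cap\{|V|>\lambda\}}|V|\lesssim L^2\,\eps^m\,(\lambda r_k)^{1-m}\,.
\]
We use the first bound when $\lambda r_k\le\eps$ and the second otherwise. The two geometric series give $\sum_k|T_k|\lesssim\eps L^2$. Summing \eqref{incr} over $k$ proves \eqref{compdirac}.

\medskip

\noindent{\bf Step 2. The a priori bound.} Let $B\subset B_1$ be a ball and let $h\in L^\infty(B)$ solve $\D h=V_\lambda h+g$ in $B$. Let $M$ be the essential supremum of $\dist(x,\p B)^m|h(x)|$ on $B$. Taking $r=\dist(x,\p B)/4$ in \eqref{compdirac}, we get $M^2\lesssim\|h\|_{L^1(B)}^2+\eps M^2+M\|g\|_{L^\infty(B)}$. Thus, for $\eps$ small,
\be\label{weighteddirac}
\dist(x,\p B)^m\,|h(x)|\lesssim\|h\|_{L^1(B)}+\|g\|_{L^\infty(B)}\quad\mbox{a.e. in }B\,.
\ee
By the second condition in \eqref{struct}, the same bound holds for bounded solutions of $\D'h=-V_\lambda^th+g$.

\medskip

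\noindent{\bf Step 3. Duality.} Let $\lambda<\infty$, $G\in C_c^\infty(B_{1/8},\R^N)$ and $H\in C_c^\infty(B_1\setminus\overline{B_{1/4}},\R^N)$. Multiplication by $V_\lambda$ has norm $\lesssim\eps$ from $L^{s'}$ to $L^s$. The contraction principle therefore gives $\phi_\lambda,v\in L^{s'}(\R^m)$ with
\[
\phi_\lambda=\mathcal K'(G-V_\lambda^t\phi_\lambda)\,,\qquad v=\mathcal K(H+V_\lambda v)\,,
\]
and $\|\phi_\lambda\|_{L^{s'}}\lesssim\|G\|_{L^s}$, $\|v\|_{L^{s'}}\lesssim\|H\|_{L^s}$. Since $V_\lambda$ is bounded, both functions are in $W^{1,p}_{loc}$ for all $p<\infty$. By \eqref{adj}, and by \eqref{weighteddirac} applied to $v$ in $B_{1/4}$,
\[
\Big|\int H\cdot\phi_\lambda\Big|=\Big|\int G\cdot v\Big|\lesssim\|G\|_{L^1}\|H\|_{L^s}\,.
\]
Hence $\|\phi_\lambda\|_{L^{s'}(B_1\setminus B_{1/4})}\lesssim\|G\|_{L^1}$. Let $\mathcal A$ and $\eta$ be as in Section 3. We apply \eqref{weighteddirac} to $\phi_\lambda$, first in the balls $B_{1/4}(y)$ with $y\in\mathcal A$ and then in $B_1$. Uniformly in $\lambda$, this gives
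\[
\|\phi_\lambda\|_{L^\infty(\mathcal A)}\lesssim\|G\|_{L^1}\,,\qquad\|\phi_\lambda\|_{L^\infty(B_{3/4})}\le C_G\,.
\]
From $\Delta f=\D'(Vf)$ we get $f\in L^{m',\infty}_{loc}$ as before. So $\eta\,\phi_\lambda$ is an admissible test function for $\D f=Vf$, and
\[
\int f\cdot G=-\sum_j\int\p_j\eta\ A_jf\cdot\phi_\lambda-\int_{\{|V|>\lambda\}}\eta\ Vf\cdot\phi_\lambda\,.
\]
The last term tends to $0$ as $\lambda\to\infty$. Hence $|\int f\cdot G|\lesssim\|f\|_{L^1(B_1)}\|G\|_{L^1}$, and $f$ is bounded in $B_{1/8}$.

It follows that $f\in L^\infty_{loc}(U)$ and $Vf\in L^{m,2}_{loc}$. The Calder\'on--Zygmund estimates give $\nabla f\in L^{m,2}_{loc}$. For $\lambda=\infty$, Step 1 proves \eqref{compdirac} with $\|V\|_{L^{m,2}(B_{2r}(x))}$ in place of $\eps$. So $|f_{x,r}|^2\to|f|^2$ in $L^\infty_{loc}$, and $|f|$ has a continuous representative.\hfill$\Box$

\section{Counterexamples : Proof of Theorem \ref{th3} and Corollary \ref{co2}}

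\subsection{A family of radial chirality operators}

We identify the target $\R^2$ with $\C$. We write $r=|x|$ and $t=\log(1/r)$, and a prime denotes $d/dt$. For a real function $\alpha$ and a complex function $w$ of $t\ge0$, set
\[
S(x)\,\xi=\overline{e^{i\alpha(t)}\xi}\,,\qquad u(x)=w(t)\,\frac{x_1}r\,.
\]
Then $S$ is a chirality operator, and away from the origin \eqref{main} reads
\be\label{ode}
w''+\big(i\alpha'-(m-2)\big)\,w'-(m-1)\,w=0\,.
\ee
We look for solutions with $w(0)=1$ and $w'=\rho\,e^{i\sigma}w$, where $\rho\ne0$ and $\sigma$ are real. Dividing \eqref{ode} by $w'$ and separating real and imaginary parts, we obtain the equivalent system
\begin{eqnarray}
\rho'&=&(m-2)\rho+(m-1-\rho^2)\cos\sigma\,,\label{rho}\\
\alpha'&=&-\sigma'-\Big(\rho+\frac{m-1}\rho\Big)\sin\sigma\,.\label{alpha}
\end{eqnarray}
We shall prescribe $\sigma$, solve \eqref{rho}, and define $\alpha$ by \eqref{alpha} with $\alpha(0)=0$.

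Fix $\chi\in C_c^\infty((0,1),[0,1])$ with $\chi=1$ on $[1/3,2/3]$. Given numbers $b_k\in(0,1]$ tending to $0$ and signs $\nu_k=\pm1$, we take
\be\label{sigma}
\sigma(t)=\sum_{k\ge0}\nu_k\,b_k\,\chi(t-k)\,.
\ee
Note that $\cos\sigma\ge1/2$, and that \eqref{rho} does not depend on the signs.

\begin{Lm}\label{branches}
Equation \eqref{rho} has solutions $\rho_+$ and $\rho_-$ on $[0,\infty)$ with values in $[m-1,2m]$ and $[-1,-1/2]$ respectively. The corresponding functions $w_\pm$ satisfy
\[
|w_+(t)|\simeq e^{(m-1)t-\Lambda_+(t)}\,,\qquad|w_-(t)|\simeq e^{-t+\Lambda_-(t)}\,,\qquad\Lambda_\pm(t)\simeq\int_0^t\sigma^2\,.
\]
If $\sum b_k=\infty$, then for either branch the signs can be chosen so that $S$ is continuous at $0$.
\end{Lm}

\noindent{\bf Proof of Lemma \ref{branches}.} The right side of \eqref{rho} is nonnegative at $\rho=m-1$ and negative at $\rho=2m$. So $[m-1,2m]$ is forward invariant, which gives $\rho_+$. It is nonpositive at $\rho=-1$ and positive at $\rho=-1/2$. So $[-1,-1/2]$ is backward invariant, and we obtain $\rho_-$ as a subsequential limit of the solutions on $[0,T]$ with $\rho(T)=-1$, as $T\to\infty$.

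With $c=1-\cos\sigma\simeq\sigma^2$ we have
\[
\rho'=-(\rho-m+1)(\rho+1)+(\rho^2-m+1)\,c\,,\qquad(\log|w|)'=\rho-\rho\,c\,.
\]
It follows that
\begin{eqnarray*}
\big(\log((\rho_++1)\,|w_+|)\big)'&=&m-1-\frac{\rho_++m-1}{\rho_++1}\ c\,,\\
\big(\log((m-1-\rho_-)\,|w_-|)\big)'&=&-1+\frac{(m-1)(1-\rho_-)}{m-1-\rho_-}\ c\,.
\end{eqnarray*}
Both fractions lie in $[1,m-1]$, and the estimates for $w_\pm$ follow by integration.

By \eqref{alpha}, $\alpha(k+1)-\alpha(k)=\nu_k\tau_k$, where $|\tau_k|\simeq b_k$ and $\tau_k$ does not depend on the signs. We choose $\nu_k$ inductively so that $\nu_k\tau_k\,\alpha(k)\le0$. Then $|\alpha(k+1)|=\big||\alpha(k)|-|\tau_k|\big|$. Since $\sum|\tau_k|=\infty$, we have $|\alpha(k)|\le|\tau_k|$ for infinitely many $k$. After any such index, $|\alpha(l)|$ remains at most $\sup_{j\ge k}|\tau_j|$. Hence $\alpha(k)\to0$. As $|\alpha'|\lesssim b_k$ on $[k,k+1]$, also $\alpha(t)\to0$.\hfill$\Box$

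\subsection{Proof of Theorem \ref{th3}}

We first collect some properties common to the three examples. On the shell $\{k\le t\le k+1\}$, whose measure is $\simeq e^{-mk}$, we have $|\alpha'|+|\alpha''|\lesssim b_k$. Therefore
\be\label{shell}
|\nabla S|\lesssim b_ke^k\,,\qquad|\nabla^2S|\lesssim b_ke^{2k}\,,\qquad|\nabla u|+|\nabla S|\,|u|\lesssim|w|/r\,.
\ee
If $b_ke^k$ is increasing, the first bound gives $\|\nabla S\|_{L^{m,q}}^q\le C_q\sum b_k^q$. Since $b_k\to0$, we have $\Lambda_\pm(t)=o(t)$. In particular the branch $\rho_-$ always gives $u\in\bigcap_{p<\infty}W^{1,p}(B_1)$ with $u(0)=0$.

Suppose that $|w|/r\in L^1(B_1)$ and that $r^{m-1}|w|\to0$ as $r\to0$. Then $u$ and $Su$ belong to $W^{1,1}(B_1)$. The flux $S\,\p_ru$ has mean zero on each sphere $\p B_r$, so for every test function $\zeta$
\[
\Big|\int_{\p B_r}S\,\p_ru\cdot\zeta\Big|=\Big|\int_{\p B_r}S\,\p_ru\cdot(\zeta-\zeta(0))\Big|\lesssim r^{m-1}|w|\,\|\nabla\zeta\|_{L^\infty}\longrightarrow0\,.
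\]
Thus $u$ solves \eqref{main} in the whole ball. This applies to the branch $\rho_-$ for every choice of $b_k$.

\medskip

\noindent{\bf Proof of (a).} Take the branch $\rho_+$, the sequence $b_k=(k+2)^{-1/2}\log(k+2)$, and the signs of Lemma~\ref{branches}. Since $\sum b_k^q<\infty$ for $q>2$, we have $\nabla S\in L^{m,q}$ for these $q$. If $m\ge5$, then also $\int|\nabla^2S|^{m/2}\lesssim\sum b_k^{m/2}<\infty$.

For large $t$ we have $\Lambda_+(t)\simeq(\log t)^3$. Hence $r^{m-1}|w|\simeq e^{-\Lambda_+}\to0$ and $\int_{B_1}|w|/r\simeq\int_0^\infty e^{-\Lambda_+}dt<\infty$, so $u$ is a solution in $B_1$. Finally, $u\in L^p$ near $0$ if and only if
\[
\int^\infty e^{(p(m-1)-m)t-p\Lambda_+(t)}\,dt<\infty\,,
\]
that is, if and only if $p\le m'$.

\medskip

\noindent{\bf Proof of (b).} Let $a_k=\min(1,e^{-k}\mu(e^{-k}))$. The hypotheses on $\mu$ give $\sum a_k^2=\infty$. For a small $\kappa>0$ put
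\[
b_k=\kappa\,a_k\Big(1+\sum_{j\le k}a_j^2\Big)^{-1/2}.
\]
Then $b_k\to0$, and $\sum b_k^2=\infty$ by the Abel--Dini theorem. Take the branch $\rho_-$ and the signs of Lemma~\ref{branches}. By \eqref{shell} and the monotonicity of $\mu$, we have $|\nabla S(x)|\le\mu(|x|)$ if $\kappa$ is small enough. Along the $x_1$-axis, $|u(x)-u(0)|/|x|\simeq e^{\Lambda_-(t)}\to\infty$.

\medskip

\noindent{\bf Proof of (c).} Take the branch $\rho_-$, the sequence $b_k=(k+3)^{-1/2}/\log(k+3)$, and $\nu_k=1$ for all $k$. Since $\sum b_k^2<\infty$, we have $\nabla S\in L^{m,2}$ and $\Lambda_-$ is bounded. Along the positive $x_1$-axis, the difference quotient $u/r=e^tw(t)$ has modulus $\simeq1$. Its argument $\int_0^t\rho_-\sin\sigma$ is continuous and tends to $-\infty$, because $\sum b_k=\infty$. So the quotient has no limit, and $u$ is not differentiable at $0$.

By \eqref{ode}, $\Delta u=-i\alpha'w'\,x_1/r^3$. By \eqref{alpha}, $|\alpha'|\simeq b_k$ on $[k+1/3,k+2/3]$. Hence $|\Delta u|\gtrsim b_ke^k$ on a subset of the $k$-th shell of measure $\simeq e^{-mk}$. If $\nabla^2u$ were in $L^{m,q}$ near $0$, it would follow that $\sum b_k^q<\infty$, which is false for $q<2$.\hfill$\Box$

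\subsection{Proof of Corollary \ref{co2}}

We give $C\ell_m$ the scalar product for which the monomials are orthonormal. Left multiplication by each $e_i$ is then antisymmetric. Equation \eqref{cliff} has the form $\D\mathfrak g=V\mathfrak g$ with $A_0=1$, $A_i=-e_i$ and $V=-\beta e_m$, and we have $V^t=-V$. The terms of index $0$ in \eqref{struct} therefore vanish. For $1\le i\le m-1$,
\[
A_iX\cdot VX=A_i^tX\cdot V^tX=-\sum_{l=1}^{m-1}c_{il}\,\beta_l\,,\qquad c_{il}=X\cdot e_ie_le_mX=-c_{li}\,.
\]
So \eqref{curl} implies \eqref{struct}. Since $V\mathfrak g\in L^1_{loc}$ by H\"older's inequality, the first assertion follows from Theorem~\ref{th4}.

For the second we take $\beta_1=\dots=\beta_{m-1}=0$. The elements $\gamma_0=e_m$ and $\gamma_i=-e_me_i$ anticommute and have square $-1$. After multiplication by $e_m$, equation \eqref{cliff} becomes $\sum_j\gamma_j\p_j\mathfrak g=\beta_0\,\mathfrak g$. For
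\[
\mathfrak g=y_1(t)+y_2(t)\sum_j\gamma_j\,\frac{x_j}r\,,\qquad\beta_0=\frac{a(t)}r\,,
\]
with real $y_1,y_2,a$, it reduces to $y_1'=-a\,y_2$ and $y_2'=(m-1)\,y_2+a\,y_1$. Let $\sigma$ be the function \eqref{sigma} used in the proof of (a). Direct substitution shows that
\[
a=-\sigma'-(m-1)\sin\sigma\cos\sigma\,,\qquad(y_1,y_2)=e^{(m-1)\int_0^t\cos^2\sigma}\,(\sin\sigma,\cos\sigma)
\]
is a solution. On the $k$-th shell $|\beta|\lesssim b_ke^k$, so $\beta\in L^{m,q}$ for every $q>2$. Moreover $|\mathfrak g|=r^{1-m}e^{-\Lambda(t)}$, where $\Lambda(t)=(m-1)\int_0^t\sin^2\sigma\simeq(\log t)^3$ for large $t$. As in (a), $\mathfrak g\in L^p$ near $0$ exactly when $p\le m'$, and $\beta\mathfrak g\in L^1$. Since $r^{m-1}|\mathfrak g|\to0$, the equation holds across the origin.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi, N. Fusco, {\it Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

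\bibitem{Ba} C. Bayer, {\it Regularity and Rivi\`ere's $GL(m)$-gauge construction for elliptic systems with antisymmetric potentials in arbitrary dimensions}, arXiv:2609.00826.

\bibitem{Br} H. Brezis, {\it On a conjecture of J. Serrin}, Rend. Lincei Mat. Appl. 19 (2008), 335--338.

\bibitem{BN} H. Brezis, L. Nirenberg, {\it Degree theory and BMO, I}, Selecta Math. 1 (1995), 197--263.

\bibitem{CRW} R. Coifman, R. Rochberg, G. Weiss, {\it Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.

\bibitem{DLR} F. Da Lio, T. Rivi\`ere, {\it Critical chirality in elliptic systems}, arXiv:1907.10520.

\bibitem{DRW} F. Da Lio, T. Rivi\`ere, J. Wettstein, {\it Integrability by compensation for Dirac equation}, arXiv:2108.10200.

\bibitem{DK} H. Dong, S. Kim, {\it On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, arXiv:1607.04361.

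\bibitem{Gra} L. Grafakos, {\it Classical Fourier Analysis}, Graduate Texts in Mathematics 249, Springer.

\bibitem{HR} R. Hager, J. Ross, {\it A regularity theorem for linear second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 26 (1972), 283--290.

\bibitem{IS} T. Iwaniec, C. Sbordone, {\it Riesz transforms and elliptic PDEs with VMO coefficients}, J. Anal. Math. 74 (1998), 183--212.

\bibitem{JMS} T. Jin, V. Maz'ya, J. Van Schaftingen, {\it Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009), 773--778.

\bibitem{La} T. Lan, {\it Uniform estimates for elliptic systems with critical Sobolev coefficients}, arXiv:2610.22366.

\bibitem{MS1} D. Martino, A. Schikorra, {\it Regularizing properties of $n$-Laplace systems with antisymmetric potentials in Lorentz spaces}, arXiv:2305.05961.

\bibitem{MS2} D. Martino, A. Schikorra, {\it Non-regularizing properties of $n$-Laplace systems with antisymmetric potentials in critical Lebesgue spaces}, arXiv:2608.23105.

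\bibitem{MM} V. Maz'ya, R. McOwen, {\it Differentiability of solutions to second-order elliptic equations via dynamical systems}, arXiv:1004.1618.

\bibitem{MSv} S. M\"uller, V. \v Sver\'ak, {\it On surfaces of finite total curvature}, J. Differential Geom. 42 (1995), 229--258.

\bibitem{OS} R. Ogilvie, M. U. Schmidt, {\it Quaternionic analysis of conformal maps and the Willmore functional}, arXiv:2506.17723.

\bibitem{Pe} J. Peetre, {\it Espaces d'interpolation et th\'eor\`eme de Soboleff}, Ann. Inst. Fourier 16 (1966), 279--317.

\bibitem{Riv} T. Rivi\`ere, {\it Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007), 1--22.

\bibitem{Sc} D. Schlagenhauf, {\it A discontinuous solution of the critical $n$-Laplace system with antisymmetric potential}, arXiv:2608.24393.

\bibitem{Sh} B. Sharp, {\it Critical $\bar\partial$ problems in one complex dimension and some remarks on conformally invariant variational problems in two real dimensions}, arXiv:1301.2549.

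\bibitem{ST} B. Sharp, P. Topping, {\it Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness}, arXiv:1102.0713.

\end{thebibliography}

\end{document}
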